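\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand\scalp[2]{\langle#1,#2\rangle}

\title{On the nonexistence of $k$-reptile simplices\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplex is a \emph{$k$-reptile} if it can be cut into $k$ mutually congruent simplices similar to it. Matou\v{s}ek and Safernov\'a conjectured that in dimension $d\ge3$ this forces $k=m^d$, and they proved it for $d=3$. Kyn\v{c}l and Pat\'akov\'a showed that for $d=4$ the number $k$ must be a square.

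We prove that in every dimension $d\ge3$, the number $k$ must be a $p$th power for some prime $p$ dividing $d$. This contains both earlier theorems, and it establishes the conjecture in all prime dimensions. We also point out that the conjecture fails for $d=4$: a dissection known in the theory of reflection groups gives a four-dimensional $4$-reptile simplex.
\end{abstract}

\section{Introduction}

Let $k\ge2$. A simplex $S\subset\R^d$ is a \emph{$k$-reptile} if it is the union of $k$ simplices with disjoint interiors that are similar to $S$ and congruent to one another. Mirror images count as congruent, and the pieces need not meet face to face. We ask which pairs $(d,k)$ can occur. The question arose from Adler's work on probabilistic packet marking \cite{Adler}, where one would like $k$ to be small; see \cite{Mat}.

In the plane the answer is due to Snover, Waiveris, and Williams \cite{SWW}: the possible values of $k$ are the squares, the sums of two squares, and three times the squares. In every dimension $d$, the Hill simplices are $m^d$-reptiles for all $m\ge2$; see \cite{KP} for these and for further examples with $k=m^d$.

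Three nonexistence results are known for $d\ge3$. Matou\v{s}ek \cite{Mat} excluded $k=2$. Matou\v{s}ek and Safernov\'a \cite{MS} proved that for $d=3$ only cubes occur, and they conjectured that $k=m^d$ is necessary for all $d\ge3$. Kyn\v{c}l and Pat\'akov\'a \cite{KP} proved, by an extensive case analysis, that for $d=4$ only squares occur. As far as we know, for $d\ge5$ no value other than $k=2$ has been excluded.

Our main result applies to all dimensions.

\begin{theorem}\label{t:main}
Let $d\ge3$. If there is a $d$-dimensional $k$-reptile simplex, then $k=m^p$ for some integer $m$ and some prime $p$ dividing $d$.
\end{theorem}

The cases $d=3$ and $d=4$ are the theorems of \cite{MS} and \cite{KP}. For every fixed $d\ge3$, only $O(\sqrt N)$ of the numbers $k\le N$ remain possible. Together with the Hill simplices, the theorem gives a complete answer in infinitely many dimensions.

\begin{corol}
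If $d\ge3$ is a prime, then $d$-dimensional $k$-reptile simplices exist exactly for $k=m^d$, $m=2,3,\ldots$. In particular, the smallest possible $k$ is $2^d$.
\end{corol}

The restriction to primes cannot simply be dropped from the corollary.

\begin{prop}\label{p:four}
The simplex
\[
A=\{y\in\R^4:\ y_1\ge y_2\ge y_3\ge y_4\ge0,\ \ y_1+y_2+y_3+y_4\le1\}
\]
is a $4m^4$-reptile for every $m\ge1$.
\end{prop}

These dissections are not new. The simplex $A$ is a fundamental domain of the affine reflection group $\widetilde F_4$, and Felikson and Tumarkin \cite[Section~4.1]{FT} found that this group has subgroups of index $4m^4$ with a similar fundamental domain. It seems to have gone unnoticed that this refutes the conjecture of \cite{MS} and answers Problem~2 of \cite{KP}, which asks for a four-dimensional $m^2$-reptile simplex with $m$ not a square. We give a short verification in Section~\ref{s:four}.

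The proof of Theorem~\ref{t:main} starts, like those in \cite{MS,KP}, from the fact that a power of the similarity ratio is an eigenvalue of a small integer matrix. We apply this to facets instead of edges, and we use the Perron--Frobenius theorem to produce a cyclic symmetry of one vertex cone. (Symmetries deduced from dihedral angles are also a main tool in \cite{KP}.) We then examine the tiling at a point inside an edge, as Haverkort \cite{Hav} did for acute tetrahedra. Two adjacent cones at this point turn out to be mirror images, and this forces all dihedral angles of the simplex to be rational multiples of $\pi$. A Galois argument finishes the proof.

\heading{Open problems. } For composite $d$ we have not determined all possible values of $k$. The first cases left undecided are $k=9$ for $d=4$ and $k=4$ for $d=6$. We propose the following corrected form of the conjecture.

\begin{conj}
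If a $d$-dimensional $k$-reptile simplex exists and $d\ge3$, then either $k=m^d$, or $d=4$ and $k=4m^4$.
\end{conj}

For odd $d$, Lemma~\ref{l:rational} below confirms this for simplices whose dihedral angles are rational multiples of $\pi$.

\section{Preliminaries}

\heading{Tilings of polyhedra. }
A \emph{polyhedron} is a $d$-dimensional intersection of finitely many closed halfspaces in $\R^d$, possibly unbounded. Its \emph{ridges} are the faces of dimension $d-2$. A \emph{tiling} of a polyhedron $P$ is a finite family of polyhedra with disjoint interiors and with union $P$. The \emph{tangent cone} of $P$ at $x\in P$ is the cone generated by $P-x$, and the \emph{solid angle} of $P$ at $x$ is the fraction of the unit ball lying in this cone. Whenever we tile a cone by pointed cones, all of them have apex $0$.

\begin{observation}\label{o:tilings}
Consider a tiling of a polyhedron $P$.
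\begin{enumerate}
\item[\rm(i)] For $x\in P$, the tangent cones at $x$ of the tiles containing $x$ tile the tangent cone of $P$ at $x$.
\item[\rm(ii)] If $F$ is a face of $P$, then every tile meets $F$ in a face of that tile, possibly empty, and those of these faces that have dimension $\dim F$ cover $F$. If $F$ is a facet, they have disjoint relative interiors.
\item[\rm(iii)] Let $x$ be a relative interior point of a ridge $R$ of $P$, and suppose that $x$ lies in no face of a tile of dimension below $d-2$. Then every tile containing $x$ has a ridge through $x$ inside $R$, and the dihedral angles at these ridges add up to the dihedral angle of $P$ at $R$.
\end{enumerate}
\end{observation}

\heading{Proof. } Part (i) describes the tiling in a small ball around $x$. For (ii), note that a hyperplane supporting $P$ along $F$ has all tiles on one side, and that finitely many faces of smaller dimension form a nowhere dense subset of $F$. Part (iii) follows from (i) and (ii).
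\proofend

\heading{Dihedral angles and facet volumes. }
Let $S$ be a $d$-dimensional simplex with vertices $v_i$, $i\in I$, where $|I|=d+1$. We write $F_i$ for the facet opposite to $v_i$, $a_i$ for its $(d-1)$-dimensional volume, and $\theta_{ij}$ for the dihedral angle of $F_i$ and $F_j$. We also put $\theta_{ii}=\pi$.

\begin{fact}\label{f:kernel}
The kernel of the matrix $(\cos\theta_{ij})_{i,j\in I}$ is one-dimensional, and it is spanned by $(a_i)_{i\in I}$.
\end{fact}

Indeed, up to sign this is the Gram matrix of the inner unit normals $u_i$ of the facets. These span $\R^d$, and $\sum_i a_iu_i=0$ by the divergence theorem. (Compare Fiedler's theorem in \cite[Section~2]{MS}.)

We denote by $C_i$ the tangent cone of $S$ at $v_i$, and we call it a \emph{vertex cone}. It is simplicial, its facets are indexed by $I\setminus\{i\}$, and its dihedral angles are the corresponding $\theta_{jl}$. The dihedral angles of a simplicial cone determine the Gram matrix of its unit normals. Hence a bijection between the facets of two simplicial cones that preserves the dihedral angles is induced by an orthogonal map.

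\heading{Nonnegative matrices. }
With a nonnegative square matrix $M=(m_{ij})$ we associate the directed graph having an arc from $i$ to $j$ whenever $m_{ij}>0$. The matrix is \emph{irreducible} if this graph is strongly connected. We need the following part of the Perron--Frobenius theorem; see \cite[Chapter~XIII, \S2]{Gant}.

\begin{theorem}\label{t:PF}
Let $M$ be an irreducible nonnegative matrix that has a strictly positive eigenvector with eigenvalue $\mu>0$. Let $h$ be the number of eigenvalues of $M$ of absolute value $\mu$. Then these eigenvalues are the numbers $\mu e^{2\pi i c/h}$, $c=0,\ldots,h-1$. Moreover, the index set can be partitioned into nonempty classes $Z_0,\ldots,Z_{h-1}$ so that every arc starting in $Z_c$ ends in $Z_{c+1}$, with subscripts taken modulo $h$.
\end{theorem}

\heading{Radicals. } The next fact is classical.

\begin{fact}\label{f:irred}
If a positive integer $k$ is not a $p$th power for any prime $p$ dividing $d$, then $x^d-k$ is irreducible over $\Q$.
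\end{fact}

To see this, let $\lambda=k^{1/d}$. The constant term of a monic rational factor of degree $j$, $0<j<d$, has absolute value $\lambda^j$. So for $g=\gcd(j,d)$ the algebraic integer $\lambda^g$ is rational, and thus an integer. Then $k=(\lambda^g)^{d/g}$ with $d/g>1$, contrary to the assumption.

\section{The proof}

Let $S$ be a $d$-dimensional $k$-reptile simplex, $d\ge3$, and put
\[
\lambda=k^{1/d},\qquad \mu=\lambda^{d-1}=k/\lambda .
\]
We fix a tiling $\T_1$ of $\lambda S$ by $k$ congruent copies of $S$. For each tile we also fix an isometry from $S$ onto it, so that its vertices and facets are indexed by $I$.

Let $m_{ij}$ be the number of tiles whose facet with index $j$ is contained in $\lambda F_i$. By Observation~\ref{o:tilings}(ii),
\begin{equation}\label{e:eigen}
\sum_{j\in I}m_{ij}a_j=\mu a_i\qquad\text{for all } i\in I.
\end{equation}

We begin with the lemma that will supply the final contradiction. Let us call an angle \emph{rational} if it is a rational multiple of $\pi$.

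\begin{lemma}\label{l:rational}
If all dihedral angles of $S$ are rational, then $\lambda^2$ is an integer.
\end{lemma}

\heading{Proof. } All the numbers $\cos\theta_{ij}$ lie in some cyclotomic field $K$. By Fact~\ref{f:kernel}, so do the ratios $a_j/a_i$. Now (\ref{e:eigen}) gives $\mu\in K$, and hence $\lambda\in K$. Every subfield of $K$ is normal over $\Q$, so all conjugates of $\lambda$ lie in $\Q(\lambda)\subset\R$. They are roots of $x^d-k$, and thus they belong to $\{\lambda,-\lambda\}$. Therefore the algebraic integer $\lambda^2$ is rational.
\proofend

For the rest of the section we suppose that Theorem~\ref{t:main} fails for $S$. By Fact~\ref{f:irred}, $\lambda$ then has degree $d\ge3$ over $\Q$, and the conjugates of $\mu=k/\lambda$ are all the numbers $\mu e^{2\pi i c/d}$. Our goal is to show that all dihedral angles of $S$ are rational, which contradicts Lemma~\ref{l:rational}.

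\heading{The cyclic order of the facets. } There are $d+1$ facets and $\mu$ has $d$ conjugates, so the matrix $M=(m_{ij})$ has very little freedom.

\begin{lemma}\label{l:facets}
The elements of $I$ can be named $0,1,\ldots,d-1,*$ so that one of the following holds for the directed graph of $M$.
\begin{enumerate}
\item[\rm(i)] For each $c=0,\ldots,d-1$, the only arc from $c$ leads to $c+1$ modulo $d$.
\item[\rm(ii)] For each $c=1,\ldots,d-2$, the only arc from $c$ leads to $c+1$. All arcs from $d-1$ lead to $\{0,*\}$, and all arcs from $\{0,*\}$ lead to $1$.
\end{enumerate}
\end{lemma}

\heading{Proof. } Let $Z\subseteq I$ be an inclusion-minimal nonempty set that no arc leaves. The submatrix $(m_{ij})_{i,j\in Z}$ is irreducible, and by (\ref{e:eigen}) it has the positive eigenvector $(a_i)_{i\in Z}$ with eigenvalue $\mu$. Its entries are integers, so $\mu e^{2\pi i/d}$ is an eigenvalue as well. Hence the number $h$ in Theorem~\ref{t:PF} is a multiple of $d$. Since $h\le|Z|\le d+1$, we have $h=d$.

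If $|Z|=d$, then all classes are singletons and we get (i). If $|Z|=d+1$, then exactly one class has two elements and we get (ii).
\proofend

\heading{Stable vertices. }
We iterate $\T_1$ in the usual way: $\T_{n+1}$ arises by enlarging $\T_n$ by the factor $\lambda$ and replacing each enlarged tile by a copy of $\T_1$, placed according to the indexing of that tile. So $\T_n$ is a tiling of $\lambda^nS$ by indexed copies of $S$. More generally, $\T_{l+n}$ arises from $\T_l$ by enlarging it by $\lambda^n$ and replacing each tile by a copy of $\T_n$.

We call $i\in I$ \emph{stable} if for every $n$ the vertex $\lambda^nv_i$ lies in only one tile of $\T_n$.

\begin{lemma}\label{l:stable}
Every vertex cone of $S$ can be tiled by cones, each of which is congruent to some $C_j$ with $j$ stable.
\end{lemma}

\heading{Proof. } Fix $i\in I$, and let $N_n$ be the number of tiles of $\T_n$ containing $\lambda^nv_i$. Each of these tiles has this point as a vertex, so their vertex cones tile $C_i$. The sequence $N_n$ is nondecreasing. It is bounded, because the solid angles of the vertex cones have a positive minimum. So it is constant for $n\ge l$, say.

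Suppose that a tile of $\T_l$ has its vertex with index $j$ at $\lambda^lv_i$. If $j$ were not stable, we would have $N_{l+n}>N_l$ for some $n$. Hence $\T_l$ provides the required tiling.
\proofend

Let $x\in I$ be stable. The unique tile of $\T_1$ containing $\lambda v_x$ has a vertex there, and we denote its index by $x'$. Then $x'$ is stable too. The tile has the same tangent cone at this vertex as $\lambda S$, and so $C_{x'}$ is congruent to $C_x$. Matching the facets of the two cones, we obtain a bijection
\[
\pi_x\colon I\setminus\{x\}\to I\setminus\{x'\}
\]
such that
\begin{equation}\label{e:pi}
m_{i,\pi_x(i)}>0\quad\text{and}\quad\theta_{\pi_x(i),\pi_x(j)}=\theta_{ij}\qquad\text{for all }i,j\ne x.
\end{equation}

Let us call a simplicial cone \emph{cyclic} if its facets can be indexed by $\Z_d$ so that the shift $c\mapsto c+1$ preserves all dihedral angles.

\begin{lemma}\label{l:cyclic}
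The cones $C_x$ with $x$ stable are all congruent to a single cyclic cone.
\end{lemma}

\heading{Proof. } We treat the two cases of Lemma~\ref{l:facets} separately.

In case (i) we identify $\{0,\ldots,d-1\}$ with $\Z_d$. By (\ref{e:pi}), we have $\pi_x(c)=c+1$ for every stable $x$ and all $c\in\Z_d\setminus\{x\}$. In particular, if $*$ is stable, then $C_*$ is cyclic. So it suffices to prove that for every stable $x$, the sequence $x,x',x'',\ldots$ contains $*$.

Suppose that it does not. For a stable $c\in\Z_d$, the map $\pi_c$ takes $\Z_d\setminus\{c\}$ onto $\Z_d\setminus\{c+1\}$, and so $\{c',\pi_c(*)\}=\{c+1,*\}$. Along our sequence we thus always have $c'=c+1$ and $\pi_c(*)=*$. Hence every $c\in\Z_d$ is stable, and every $\pi_c$ is a restriction of the permutation $\sigma$ of $I$ that fixes $*$ and shifts $\Z_d$ by one.

Since $d\ge3$, each pair of indices avoids some $c\in\Z_d$. So $\sigma$ preserves all dihedral angles of $S$. By Fact~\ref{f:kernel} it also preserves the vector $(a_i)$, and thus $a_0=a_1$. But (\ref{e:eigen}) gives $\mu a_0=m_{01}a_1$, and $\mu$ is irrational. This contradiction settles case (i).

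In case (ii), every stable $x$ belongs to $\{0,*\}$, since otherwise $\pi_x$ would send both $0$ and $*$ to $1$. Let $x$ be stable, put $y=x'$, and let $z$ be the element of $\{0,*\}$ different from $y$. The facets of $C_y$ are indexed by $z,1,\ldots,d-1$. Let $\sigma$ be the cyclic permutation
\[
z\mapsto1\mapsto2\mapsto\cdots\mapsto d-1\mapsto z .
\]
It agrees with $\pi_x$ on $\{1,\ldots,d-1\}$, and with $\pi_y$ on $\{z,1,\ldots,d-2\}$. By (\ref{e:pi}), it therefore preserves the dihedral angle of every pair of facets of $C_y$, except possibly the pair $\{d-1,z\}$. The orbit of this pair under $\sigma$ is a cycle of $d$ pairs, and the angle is preserved in the other $d-1$ steps of the cycle. So it is preserved in the remaining step as well, and $C_y$ is cyclic.

Finally, since $d\ge3$, every pair of facets of $C_y$ is moved into $\{1,\ldots,d-1\}$ by some power of $\sigma$. Hence $C_y$ is determined up to congruence by the angles $\theta_{ij}$ with $1\le i<j\le d-1$. These do not depend on $x$, and $C_x$ is congruent to $C_y$.
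\proofend

We denote the cyclic cone from Lemma~\ref{l:cyclic} by $C$, and we write it as
\[
C=\{y\in\R^d:\ \scalp{w_c}{y}\ge0\text{ for all }c\in\Z_d\},
\]
where the $w_c$ are unit vectors. The dihedral angle of the facets $c$ and $c+s$ depends only on $s$. We denote it by $\beta_s$, $1\le s\le d-1$, so that $\beta_s=\beta_{d-s}$. Some orthogonal map permutes the facets of $C$ cyclically, and it also permutes the edges cyclically. By Lemmas~\ref{l:stable} and~\ref{l:cyclic}, \emph{every vertex cone of $S$ can be tiled by congruent copies of $C$.}

\heading{A point inside an edge. } Reversing one of the inequalities defining $C$, we obtain the simplicial cone
\[
C^-=\{y\in\R^d:\ \scalp{w_0}{y}\le0,\ \ \scalp{w_c}{y}\ge0\text{ for all }c\ne0\}.
\]

\begin{lemma}\label{l:flip}
The cone $C^-$ can be tiled by congruent copies of $C$.
\end{lemma}

\heading{Proof. } The solid angle of $S$ is constant on the relative interior of each edge. Let $E$ be an edge for which this value is the smallest, and call the value $\omega$. We choose $n$ so large that $\lambda^nE$ is longer than the diameter of $S$. The edge $\lambda^nE$ is covered by edges of tiles of $\T_n$, and so some tile has a vertex $q$ in its relative interior.

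Let $W$ be the tangent cone of $\lambda^nS$ at $q$. It has solid angle $\omega$, and it is the intersection of $d-1$ halfspaces whose boundaries meet in a line $\ell$.

Every tile containing $q$ meets $\lambda^nE$ in a vertex or in an edge. If $q$ were in the relative interior of an edge of a tile, then this tile would have solid angle at least $\omega$ at $q$, leaving no room for the tile with vertex $q$. So $q$ is a vertex of all tiles containing it. Thus $W$ is tiled by copies of vertex cones of $S$, and consequently by copies of $C$.

Let $D$ be one of these copies that contains a point $r\ne0$ of $\ell$. As $\ell$ is a face of $W$, the point $r$ lies on an edge of $D$. Since $D$ is congruent to a vertex cone of $S$, its solid angle at $r$ is at least $\omega$. The tangent cone of $D$ at $r$ is contained in that of $W$, which is $W$ itself, and therefore the two coincide.

In other words, $W$ is defined by $d-1$ of the $d$ facet inequalities of $D$. Since $C$ is cyclic, we may identify $D$ with $C$ so that the omitted inequality is the one with index $0$. Then $W=C\cup C^-$, and the remaining copies tile $C^-$.
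\proofend

The next lemma is the key step. The symmetry of $C$ forces two copies of it to meet along a whole facet, and to be mirror images.

\begin{lemma}\label{l:gap}
For every $s$, the number $\pi-2\beta_s$ is a linear combination of $\beta_1,\ldots,\beta_{d-1}$ with nonnegative integer coefficients. In particular, $\beta_s\le\frac\pi2$.
\end{lemma}

\heading{Proof. } Let $e_c$, $c\in\Z_d$, be the unit vectors along the edges of $C$, where $e_c$ is the one outside the facet $c$. The common facet $\Phi$ of $C$ and $C^-$ is the cone generated by $e_1,\ldots,e_{d-1}$.

In the tiling from Lemma~\ref{l:flip}, some tile $C'$ has a facet contained in $\Phi$. All facets of $C$ are congruent, so this facet has the same $(d-1)$-dimensional solid angle as $\Phi$, and hence it equals $\Phi$. Thus $C'$ is generated by $e_1,\ldots,e_{d-1}$ and one more unit vector $e'$.

By the cyclic symmetry, the sum $\kappa=\sum_{j\in\Z_d}\scalp{e_i}{e_j}$ does not depend on $i$. The corresponding sums for the congruent cone $C'$ are then all equal to $\kappa$ too. For $i=1,\ldots,d-1$ we obtain
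\[
\scalp{e_i}{e'}=\kappa-\sum_{j=1}^{d-1}\scalp{e_i}{e_j}=\scalp{e_i}{e_0}.
\]
So the unit vectors $e'$ and $e_0$ have the same orthogonal projection on the hyperplane spanned by $\Phi$. They lie on opposite sides of it, and therefore $C'$ is the mirror image of $C$ in this hyperplane.

Now let $R$ be the ridge in which $\Phi$ meets the facet $s$ of $C$. It is also a ridge of $C^-$, with dihedral angle $\pi-\beta_s$, and of $C'$, with dihedral angle $\beta_s$. By Observation~\ref{o:tilings}(iii), the difference $\pi-2\beta_s$ is a sum, possibly empty, of dihedral angles of other tiles.
\proofend

\heading{The angles are rational. } It remains to combine Lemma~\ref{l:gap} with the linear independence of the normals $w_c$.

\begin{lemma}\label{l:angles}
We have $\beta_s=\frac\pi2$ for all $s\ne\frac d2$. If $d$ is even, then $\beta_{d/2}$ is rational.
\end{lemma}

\heading{Proof. } Since $0<\|w_0+\cdots+w_{d-1}\|^2=d\bigl(1-\sum_{s}\cos\beta_s\bigr)$, we have
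\begin{equation}\label{e:cos}
\sum_{s=1}^{d-1}\cos\beta_s<1 .
\end{equation}
All terms are nonnegative by Lemma~\ref{l:gap}. For $s\ne\frac d2$, the terms with indices $s$ and $d-s$ are equal, and so $\beta_s>\frac\pi3$.

Suppose that $\beta_s<\frac\pi2$ for some $s\ne\frac d2$. Then $0<\pi-2\beta_s<\frac\pi3$. By Lemma~\ref{l:gap}, $d$ must be even and $\pi-2\beta_s$ must be a positive integer multiple of $\beta:=\beta_{d/2}$. So $\beta_s\le\frac\pi2-\frac\beta2$, and (\ref{e:cos}) yields
\[
2\sin\tfrac\beta2\le2\cos\beta_s<1-\cos\beta=2\sin^2\tfrac\beta2 ,
\]
which is impossible. This proves the first statement.

For even $d$, Lemma~\ref{l:gap} now gives $\pi-2\beta=n_1\beta+n_2\frac\pi2$ with nonnegative integers $n_1,n_2$. Hence $\beta$ is rational.
\proofend

Every dihedral angle of $S$ is a dihedral angle of some vertex cone, and this cone can be tiled by copies of $C$. By Observation~\ref{o:tilings}(iii), the angle is a sum of some of the $\beta_s$, possibly with repetitions, and so it is rational by Lemma~\ref{l:angles}. Then $\lambda^2$ is an integer by Lemma~\ref{l:rational}, although $\lambda$ has degree $d\ge3$. This contradiction completes the proof of Theorem~\ref{t:main}.
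\proofend

\heading{Remark. } If $\lambda$ has degree $e$ with $1<e<d$, the argument of Lemma~\ref{l:facets} only guarantees that the number of classes is a multiple of $e$. A class may then contain several facets, and the facets of a stable vertex cone need not be congruent. Both parts of the proof of Lemma~\ref{l:gap} rely on a symmetry that is transitive on the facets, and this is where our method stops for composite $d$.

\section{A 4-reptile in dimension four}\label{s:four}

Here we verify Proposition~\ref{p:four}. Consider the simplex
\[
B=\{y\in\R^4:\ y_1\ge0,\ \ y_2\ge y_3\ge y_4\ge0,\ \ y_1+y_2+y_3+y_4\le1\}.
\]
The coordinate $y_1$ can take four positions in the ordered sequence $y_2\ge y_3\ge y_4$. This cuts $B$ into four simplices, each obtained from $A$ by permuting the coordinates.

To see that $B$ is similar to $A$, we attach a number $\tau$ to each of their vertices:
\[
\renewcommand{\arraystretch}{1.25}
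\begin{array}{cc|cc}
\text{vertex of }A&\tau&\text{vertex of }B&\tau\\ \hline
(1,0,0,0)&1&(1,0,0,0)&-1\\
(\frac12,\frac12,0,0)&\frac12&(0,0,0,0)&0\\
(\frac13,\frac13,\frac13,0)&\frac13&(0,\frac13,\frac13,\frac13)&\frac13\\
(\frac14,\frac14,\frac14,\frac14)&\frac14&(0,\frac12,\frac12,0)&\frac12\\
(0,0,0,0)&0&(0,1,0,0)&1
\end{array}
\]
In both simplices, the squared distance of two vertices equals the absolute difference of their numbers. In each row, the right number is obtained from the left one by the map $\tau\mapsto1-2\tau$. So $B$ is congruent to $\sqrt2\,A$, and $A$ is a $4$-reptile.

In the coordinates $x=(1-y_1,y_2,y_3,y_4)$, the simplex $A$ is given by
\[
x_2\ge x_3\ge x_4\ge0,\qquad x_1\ge x_2+x_3+x_4,\qquad x_1+x_2\le1 .
\]
This is the fundamental alcove of the root system $F_4$. That is, the hyperplanes $\scalp{\alpha}{x}=n$, with $\alpha$ a root and $n\in\Z$, cut $\R^4$ into congruent copies of $A$; see \cite[Chapter~4]{Hum}. In these coordinates, all facets of $mA$ lie in such hyperplanes, and so $mA$ is tiled by $m^4$ copies of $A$. Subdividing each of the four pieces of $B$ in this way shows that $A$ is a $4m^4$-reptile.
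\proofend

\end{document}
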